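# A single blow-up resolves the Siegel threefold with $\mathrm{Iw}_1(p)$-level structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shadrach constructed étale local models for certain PEL Shimura varieties with $\Gamma_1(p)$-type level, and used them to resolve the Siegel threefold by a tower of $p$ blow-ups. We give a short proof of these results. The resolution is the blow-up of one explicit ideal, and its charts come from a monomial substitution. One connectedness lemma then gives the components of the special fibre and their intersections. We also correct three details in the original description of the special fibre.

## 1. Statements

### The local model

Let $p$ be an odd prime, $m=p-1$ and $k=\overline{\mathbb F}_p$. Let $\mathcal A_0/\mathbb Z_p$ be the Rapoport–Zink moduli scheme with Iwahori level at $p$ and sufficiently small level away from $p$, in one of two cases.

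* **Unitary case.** The PEL datum comes from a division algebra of degree $n$ over an imaginary quadratic field, with order $M_n(\mathbb Z_p)\times M_n(\mathbb Z_p)$ at $p$. Let $\epsilon$ be the idempotent $e_{11}$ of the first factor. Put $h=n$, and let $1\le r\le n-1$ be given by the signature.
* **Siegel case of genus $n$.** Put $\epsilon=1$, $h=2n$ and $r=n$.

There is a universal chain of isogenies $A_0\to\dots\to A_n$, and $G_i=\epsilon\ker(A_i\to A_{i+1})$ has order $p$. The scheme $\mathcal A_1\to\mathcal A_0$ classifies Oort–Tate generators of $G_0,\dots,G_{n-1}$.

Let $\varphi_i$ be the endomorphism of $\mathcal O^h$ that multiplies $e_{i+1}$ by $p$ and fixes the other basis vectors. Indices of basis vectors are taken modulo $h$. The Iwahori local model $M$ classifies rank $r$ subbundles $\mathcal F_0,\dots,\mathcal F_n\subset\mathcal O^h$ with $\varphi_i\mathcal F_i\subset\mathcal F_{i+1}$. In the unitary case one requires $\mathcal F_n=\mathcal F_0$. In the Siegel case one requires $\mathcal F_0$ and $\mathcal F_n$ to be isotropic for the standard form, with $\langle e_i,e_{2n+1-i}\rangle=1$ for $i\le n$. Put
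$$q_i^*=\det\big(\mathcal O^h/\mathcal F_i\to\mathcal O^h/\mathcal F_{i+1}\big).$$

Let $U_0\subset M$ be the standard chart, on which $\mathcal F_i$ has the basis
$$e_{i+l}+\sum_{j=1}^{h-r}a^i_{jl}\,e_{i+r+j}\qquad(1\le l\le r).$$
The *worst point* $o$ is the origin of its special fibre.

**Theorem A.** *Let $U\subset M$ be an open neighbourhood of $o$ on which the line bundles carrying the $q_i^*$ are trivialized. Then*
$$U_1=\operatorname{Spec}_U\mathcal O[u_0,\dots,u_{n-1}]/(u_i^{m}-q_i^*)_{i}$$
*is an étale local model of $\mathcal A_1$: some étale cover of $\mathcal A_1$ is étale over $U_1$. For $U=U_0$ one can take $q_i^*=a^{i+1}_{h-r,r}$.*

### The resolution

Now take the Siegel case of genus 2. For $i,j\in\{0,1\}$, let $\mathcal Z_{ij}$ be the reduced union of those irreducible components of the special fibre of $\mathcal A_0$ on which, generically, $\dim\operatorname{Lie}G_0=i$ and $\dim\operatorname{Lie}G_1=j$. Define two ideals on $\mathcal A_1$:

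* $I$ is the ideal of the subscheme where both generators equal the zero section;
* $J$ is the pullback of the ideal of $\mathcal Z_{11}$.

**Theorem B (main theorem).** *Let $\widetilde{\mathcal A}_1$ be the blow-up of $\mathcal A_1$ in the ideal*
$$I\,(J+I)(J+I^2)\cdots(J+I^{m}).$$
*Then $\widetilde{\mathcal A}_1$ is regular and flat over $\mathbb Z_p$. Its special fibre is a nonreduced divisor with normal crossings whose reduced components are smooth. The map $\widetilde{\mathcal A}_1\to\mathcal A_1$ is projective, birational, and an isomorphism on generic fibres.*

To describe the special fibre we follow the conventions of [Sh]. Take principal level $N\ge3$ prime to $p$, extend scalars to $\breve{\mathbb Z}_p=W(k)$, and work over one connected component of $\mathcal A_0$.

Let $\mathcal S\subset\mathcal A_0$ be the closure of the set of points outside $\mathcal Z_{11}$ where both $G_0$ and $G_1$ are infinitesimal. Put $\mathcal C=\mathcal S\cap\mathcal Z_{11}$. We shall see that $\mathcal S$ is a smooth surface and $\mathcal C$ is a smooth curve. Write $n_{\mathcal S}$ and $n_{\mathcal C}$ for their numbers of components. In [Sh] these numbers are called $n_{s_0s_2\tau}$ and $n_{s_2\tau}$.

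**Theorem C.** *(a) The special fibre of $\widetilde{\mathcal A}_1$ has the following $4+n_{\mathcal S}+(p-2)n_{\mathcal C}$ irreducible components. Here $\Gamma$ and $\Sigma$ run over the components of $\mathcal C$ and $\mathcal S$.*

| Component | Multiplicity | Image in $\mathcal A_0$ |
|---|---|---|
| $\mathcal P$ | $1$ | $\mathcal Z_{00}$ |
| $\mathcal Q$ | $m$ | $\mathcal Z_{01}$ |
| $\mathcal Q'$ | $m$ | $\mathcal Z_{10}$ |
| $\mathcal E_m$ | $m$ | $\mathcal Z_{11}$ |
| $\mathcal E_j(\Gamma)$, $0<j<m$ | $2m-j$ | $\Gamma$ |
| $\mathcal E_0(\Sigma)$ | $2m$ | $\Sigma$ |

*(b) Put $\mathcal E_m(\Gamma)=\mathcal E_m$, and put $\mathcal E_0(\Gamma)=\mathcal E_0(\Sigma)$ for the $\Sigma$ containing $\Gamma$. A set of components has a common point if and only if it is contained in*
$$\{\mathcal P,\mathcal Q,\mathcal E_j(\Gamma),\mathcal E_{j+1}(\Gamma)\}\quad\text{or}\quad\{\mathcal P,\mathcal Q',\mathcal E_j(\Gamma),\mathcal E_{j+1}(\Gamma)\}$$
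*for some $\Gamma$ and some $0\le j<m$. Equivalently, its members meet pairwise. A nonempty intersection of $l$ components is smooth of dimension $4-l$.*

*(c) At a closed point lying on exactly $l\ge 1$ components, of multiplicities $d_1,\dots,d_l$, the scheme is étale locally*
$$\operatorname{Spec}\breve{\mathbb Z}_p[x_1,\dots,x_4]/(x_1^{d_1}\cdots x_l^{d_l}-p),$$
*unless $l=1$ and $d_1=p$. In that case the equation is $x_1^px_2=p$ with $x_2$ invertible.*

### Earlier work and what is new

Theorem A, the existence of the resolution, and Theorem C (up to the corrections in §6) are due to Shadrach [Sh]. The Drinfeld case of Theorem A goes back to Haines and Rapoport [HR].

Shadrach's proof of Theorem A uses the flatness and normality of $M$ and the reducedness of its special fibre. Later treatments and generalizations are due to Liu [Li], Marazza [Ma1], and Pappas and Rapoport [PR]. Our short proof uses Fitting ideals, an idea that appears in [Ma1], and we claim no novelty for it.

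Shadrach's resolution starts from de Jong's semistable blow-up of $\mathcal A_0$. He pulls it back to $\mathcal A_1$, blows up again to reach a normal scheme, and then blows up $p-2$ successive strict transforms. To count components he follows several auxiliary subschemes through every stage. Marazza [Ma2] treats the balanced variant of the level structure and shortens part of the procedure, but also starts from de Jong's model and uses successive blow-ups. I know of no other proof.

What is new here is the closed formula for the centre, and the resulting proofs of Theorems B and C.

* The final charts are read off directly from the equations of $U_1$. No semistable model, intermediate scheme, normality argument, strict transform or induction is needed.
* All kinds of components are counted by the same argument, using only the fibre over $o$.

The substitution we use is the classical one for the Hirzebruch–Jung resolution of $u^m=bt$. The ideals $J$ and $I$ correspond to the first two centres of de Jong and Shadrach. No result of [Sh] is used in the proofs of Theorems A–C.

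## 2. Facts used

**(OT)** A finite locally free group scheme of order $p$ over a $\mathbb Z_p$-scheme is, Zariski locally, $\operatorname{Spec}\mathcal O[z]/(z^p-\delta z)$, with zero section $z=0$. Its scheme of generators is $z^m=\delta$. See [OT] and [HR, §3.3].

**(LM)** For each open neighbourhood $U$ of $o$, the local model diagram gives étale maps $\mathcal A_0\leftarrow Y\to U$, the first surjective, such that the chains $(\epsilon\operatorname{Lie}A_i)_i$ and $(\mathcal O^h/\mathcal F_i)_i$ become isomorphic on $Y$. See [RZ, Ch. 3] and [Ha, §6]. One may use $U$ in place of $M$ because $o$ is the only closed orbit of the automorphism group of the lattice chain [Gö1, Gö2].

**(BU)** Blowing up commutes with flat base change. On the blow-up of $\operatorname{Spec}R$ in a product $K_1\cdots K_l$, each $K_i$ becomes invertible. Given $f_i\in K_i$, the locus where every $f_i$ generates $K_i$ is the standard affine chart of $f=f_1\cdots f_l$. Its ring is the subring of $R[1/f]$ generated by the image of $R$ and the fractions $K_i/f_i$.

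For Theorem C only, we use two global facts about $\mathcal A_0$ in genus 2, under the conventions of that theorem. Both are also used in [Sh]. The orbits on $M_k$ define the smooth *Kottwitz–Rapoport strata* of $\mathcal A_{0,k}$. Points of the stratum corresponding to $o$ will also be called worst points.

**(Irr)** $\mathcal A_{0,k}$ has exactly four irreducible components [Yu, Theorem 1.1].

**(KR)** The closure of every connected component of a stratum contains a worst point [GY, Theorem 6.4].

## 3. The local model

### Proof of Theorem A

Let $H_i=\ker(A_i\to A_{i+1})$. Invariant differentials give an exact sequence
$$\omega_{A_{i+1}}\to\omega_{A_i}\to\omega_{H_i}\to0.$$
Apply $\epsilon$ and pull back to the scheme $Y$ of (LM). This presents $\omega_{G_i}$ as the cokernel of the transpose of $\mathcal O^h/\mathcal F_i\to\mathcal O^h/\mathcal F_{i+1}$. On the other hand, (OT) gives $\omega_{G_i}\cong\mathcal O/(\delta_i)$ locally. The zeroth Fitting ideal does not depend on the presentation, so
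$$(\delta_i)=(q_i^*).$$

Two generators of a principal ideal in a local ring differ by a unit. Since $m$ is invertible, units have $m$-th roots étale locally. After replacing $Y$ by an étale cover, we therefore have $\delta_i=\lambda_i^mq_i^*$ with $\lambda_i$ a unit. The substitution $z_i=\lambda_iu_i$ gives an isomorphism of $Y$-schemes
$$Y\times_{\mathcal A_0}\mathcal A_1\cong Y\times_UU_1.\tag{1}$$
This proves the first assertion. Under (1), the $i$-th generator equals the zero section precisely on the subscheme $u_i=0$.

On $U_0$, the quotient $\mathcal O^h/\mathcal F_i$ has basis $e_{i+r+1},\dots,e_{i+h}$. The map $\varphi_i$ fixes these vectors, and all but the first belong to the corresponding basis of $\mathcal O^h/\mathcal F_{i+1}$. The first becomes $-\sum_j a^{i+1}_{jr}e_{i+r+1+j}$. Hence the determinant is $\pm a^{i+1}_{h-r,r}$. ∎

The proof treats each $G_i$ separately. It therefore applies unchanged to the products of local models that occur over a totally real field in [Sh, §3]. Adjoining an $m$-th root of $p$ to both sides of (1) gives the balanced variant in [Sh, §4].

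### Equations in genus 2

We rederive de Jong's presentation of $U_0$ [dJ]. After imposing isotropy, the three subbundles are
$$\begin{aligned}
\mathcal F_0&=\langle(1,0,y,g_0),\ (0,1,a,y)\rangle,\\
\mathcal F_1&=\langle(g_1,1,0,y'),\ (x,0,1,-c)\rangle,\\
\mathcal F_2&=\langle(x',g_2,1,0),\ (b,x',0,1)\rangle.
\end{aligned}$$
Thus $q_0^*=x$ and $q_1^*=x'$. The two inclusions $\varphi_i\mathcal F_i\subset\mathcal F_{i+1}$ read
$$\begin{aligned}
&p=xy,&&g_0=-cy,&&g_1=-ax,&&y'=y+ac,\\
&p=x'y',&&g_1=by',&&g_2=cx',&&x'=x+bc.
\end{aligned}$$
Eliminating the $g_i$, we find that $U_0$ is defined by
$$x'-x=bc,\qquad y'-y=ac,\qquad ax+by'=0,\qquad xy=p.\tag{2}$$
Indeed, (2) implies $x'y'=xy+c(ax+by')=p$. It also implies $ax'+by=0$.

The special fibre is therefore the union of four affine 3-spaces:
$$Z_{00}=V(y,a),\quad Z_{01}=V(y,x'),\quad Z_{10}=V(x,y'),\quad Z_{11}=V(x,b).$$
After eliminating $x'$ and $y'$, the scheme $U_0$ is cut out of $\mathbb A^5_{\mathbb Z_p}$ by two equations. Its special fibre has dimension 3, so it is flat over $\mathbb Z_p$. Hence $U_1$ and $\mathcal A_1$ are flat too.

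On $Y$, the group $G_0$ is infinitesimal exactly where $x=0$, and $G_1$ exactly where $x'=0$. Set
$$S=V(x,y,c)\cong\mathbb A^2,\qquad C=S\cap Z_{11}=V(x,y,b,c)\cong\mathbb A^1.$$
By (2), $V(x,x')=Z_{11}\cup S$ as sets. Étale pullback respects generic points, closures and reduced structures. So $\mathcal Z_{ij},\mathcal S,\mathcal C$ have the same pullbacks to $Y$ as $Z_{ij},S,C$. In particular, $\mathcal S$ and $\mathcal C$ are smooth.

## 4. Proof of Theorem B

Write $u,v$ for $u_0,u_1$. Then $U_1=\operatorname{Spec}R$, where $R$ has generators $u,v,y,y',a,b,c$ and relations
$$v^m-u^m=bc,\qquad y'-y=ac,\qquad au^m+by'=0,\qquad u^my=p.\tag{3}$$
The two ideals are $I=(u,v)$ and $J=(u^m,b)$. By (1) and (BU), it suffices to study the blow-up $\widetilde U$ of $U_1$ in
$$I\prod_{i=1}^m\big((b)+I^i\big).$$
More precisely,
$$Y\times_{\mathcal A_0}\widetilde{\mathcal A}_1\cong Y\times_{U_0}\widetilde U.\tag{4}$$

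By the two consequences of (2) noted above, $R$ has an involution
$$u\leftrightarrow v,\qquad y\leftrightarrow y',\qquad c\mapsto-c$$
fixing $a$ and $b$. It preserves $I$ and $J$.

**Step 1: a cover.** In a local ring of $\widetilde U$, the invertible ideal $I$ is generated by $u$ or by $v$. By symmetry, suppose it is generated by $u$. Each $(b,u^i)$ with $1\le i\le m$ is then invertible, so $u^i\mid b$ or $b\mid u^i$. Let $j\in\{0,\dots,m\}$ be maximal with $u^j\mid b$. The point then lies in the corresponding open set
$$\begin{aligned}
W_j&=\{\,u\mid v,\ \ u^j\mid b,\ \ b\mid u^{j+1}\,\}\qquad(0\le j<m),\\
W_m&=\{\,u\mid v,\ \ u^m\mid b\,\}.
\end{aligned}$$
So the $W_j$ and their images $W_j'$ under the involution cover $\widetilde U$.

The set $W_j$ is exactly the locus where $u$ generates $I$ and the remaining factors are generated by $u,u^2,\dots,u^j,b,\dots,b$. Put
$$s=v/u,\qquad\beta=b/u^j,\qquad\gamma=u^{j+1}/b\quad(\text{the last only for }j<m).$$
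By (BU), $W_j$ is affine. Its ring is the subring $R[s,\beta,\gamma]$ of $R[1/ub]$ if $j<m$, and the subring $R[s,\beta]$ of $R[1/u]$ if $j=m$.

**Step 2: solving the equations.** Let $j<m$. In $R[1/ub]$ we have the invertible change of variables
$$u=\beta\gamma,\qquad v=s\beta\gamma,\qquad b=\beta^{j+1}\gamma^j.\tag{5}$$
Put $t=u^m/b=\beta^{m-j-1}\gamma^{m-j}$. The first three relations in (3) are equivalent to
$$c=t(s^m-1),\qquad y'=-at,\qquad y=-ats^m.\tag{6}$$
Only the fourth relation remains. Thus $R[1/ub]=R_j[1/\beta\gamma]$, where
$$\boxed{R_j=\mathbb Z_p[a,s,\beta,\gamma]\big/\big(p+a\,s^m\beta^{2m-j-1}\gamma^{2m-j}\big).}$$

For $j=m$, substitute $v=su$ and $b=\beta u^m$ in $R[1/u]$. The first three relations become
$$s^m=1+\beta c,\qquad a=-\beta y',\qquad y=s^my'.$$
Thus $R[1/u]=R_m[1/u]$, where
$$\boxed{R_m=\mathbb Z_p[y',u,s,\beta,c]\big/\big(s^m-1-\beta c,\ \ p-y's^mu^m\big).}$$

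**Step 3: the $R_j$ are regular and are the rings of the charts.** The surface $T:\ s^m=1+\beta c$ is smooth over $\mathbb Z_p$, since $ms^{m-1}$ and $\beta$ have no common zero on it. Its divisor $s=0$ is the smooth curve $\beta c=-1$.

So each $\operatorname{Spec}R_j$ is a hypersurface $p=\pm\prod f_i^{d_i}$ in a smooth $\mathbb Z_p$-scheme, namely $\mathbb A^4$ or $\mathbb A^2\times T$. Take a point of this hypersurface in characteristic $p$. At least one $f_i$ vanishes there. The element $p$ and the vanishing $f_i$ are part of a regular system of parameters of the ambient scheme. This remains true when $p$ is replaced by $p\mp\prod f_i^{d_i}$.

Hence the hypersurface is regular at the point, and the vanishing $f_i$ are part of a regular system of parameters on it. In particular, $p$ is a nonzerodivisor and defines a divisor with normal crossings. The generic fibre is smooth, because there the equation can be solved for $a$, or for $y'$ if $j=m$.

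The element $u$ divides $p$ in $R_j$, so $R_j$ embeds in the localization found in Step 2. The formulas of Step 2 show that it contains the image of $R$. Its generators are elements of $R$ together with the fractions of Step 1. Therefore $W_j=\operatorname{Spec}R_j$.

**Step 4: the components are smooth.** Define the *type* of a component of the special fibre to be $(\operatorname{ord}u,\operatorname{ord}v,\operatorname{ord}p)$ at its generic point. This also makes sense on $\widetilde{\mathcal A}_1$, because $(u)$ and $(v)$ are the vanishing ideals of the two generators. Types are preserved under (4).

The charts show that the types that occur are
$$P:(0,0,1),\quad Q:(0,1,m),\quad Q':(1,0,m),\quad E_j:(1,1,2m-j)\ \ (0\le j\le m).$$
We use the same letters for the reduced unions of the components of each type in $\widetilde U$. The divisors meeting each chart are exactly the following:
$$\begin{array}{lllll}
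W_j\ (j<m):&P=\{a=0\},&Q=\{s=0\},&E_j=\{\gamma=0\},&E_{j+1}=\{\beta=0\};\\
W_m:&P=\{y'=0\},&Q=\{s=0\},&E_m=\{u=0\}.&
\end{array}\tag{7}$$
In $W_j'$, the divisor $Q$ is replaced by $Q'$. Each divisor in (7) is smooth. So the union of the components of any one type is smooth, both on $\widetilde U$ and on $\widetilde{\mathcal A}_1$.

Finally, $p\in I$, so the blow-up is an isomorphism on generic fibres. These are dense by flatness, so the blow-up is birational. ∎

The same proof works over $\breve{\mathbb Z}_p$.

## 5. Proof of Theorem C

We now work over $\breve{\mathbb Z}_p$. Let $F\subset\widetilde U$ be the set-theoretic fibre over $o$.

**Lemma.** *Let $D$ be one of $P,Q,Q',E_0,\dots,E_m$. Then $D$ is irreducible and $D\cap F$ is connected. The images of $P,Q,Q',E_m,E_0$ in $U_0$ are $Z_{00},Z_{01},Z_{10},Z_{11},S$ respectively. The image of $E_j$ is $C$ for $0<j<m$.*

*Proof.* By the definition of the charts, $W_j\cap\{s\ne0\}\subset W_j'$, and $W_j\cap\{\beta\ne0\}\subset W_{j-1}$ for $j>0$.

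Let $j<m$. By (5) and (6), the set $F\cap W_j$ is given by
$$a=\beta\gamma=0,$$
together with $\beta=0$ if $j=0$, and $\gamma(s^m-1)=0$ if $j=m-1$. If $D$ meets $W_j$, it does so in a coordinate hyperplane. Every point of $D\cap F\cap W_j$ is then joined to the origin within this set: first scale $(\beta,\gamma)$ to zero, then scale $s$ to zero. So both $D\cap W_j$ and $D\cap F\cap W_j$ are connected.

By (7), the following curves and their images under the involution link all these pieces, for every $D$.

* The $s$-axis of $W_j$ lies in $F\cap P\cap E_j\cap E_{j+1}$ and meets $W_j'$.
* For $0<j<m$, the $\beta$-axis of $W_j$ lies in $F\cap P\cap Q\cap E_j$ and meets $W_{j-1}$.

In $W_m$, the three divisors are irreducible. The set $F\cap W_m=\{u=y'=c=0,\ s^m=1\}$ consists of $m$ lines, which lie in $P\cap E_m$ and miss $Q$. Each of these divisors and lines meets $\{\beta\neq0\}\subset W_{m-1}$. The chart $W_m'$ is symmetric. Thus $D$ and $D\cap F$ are connected. Since $D$ is smooth, it is irreducible.

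By properness, the image of $D$ is the closure of the image of any nonempty open subset. We read it off from (5) and (6).

* The divisors $P$ and $Q$ map into $Z_{00}$ and $Z_{01}$. They meet $\{u\ne0\}$, where $\widetilde U\to U_0$ has finite fibres, so their images have dimension 3. The case of $Q'$ is symmetric.
* For $j<m$, on $E_j\cap W_j$ we have $x=y=c=0$, with $a$ arbitrary. Moreover $b=\beta$ if $j=0$, and $b=0$ otherwise. This gives $S$ and $C$.
* On $E_m\cap W_{m-1}$ we have $x=b=0$ and $(a,y',c)=(a,-a\gamma,\gamma(s^m-1))$. This map dominates $Z_{11}$. ∎

**Proof of (a).** The loci $\mathcal Z_{ij},\mathcal S,\mathcal C$ are closed unions of Kottwitz–Rapoport strata. Indeed, their counterparts in $M_k$ are defined by the vanishing of $q_0^*$ and $q_1^*$ in a way that is invariant under automorphisms of the lattice chain. By (KR), every irreducible component of each of these loci contains a worst point. Every worst point lies on all of these loci, because $o$ lies on all their counterparts. In particular the four $\mathcal Z_{ij}$ are nonempty, so each is irreducible by (Irr).

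Fix $D$ as in the Lemma. Let $\mathcal D\subset\widetilde{\mathcal A}_1$ be the union of the components of that type. Let $\mathcal Z\subset\mathcal A_0$ be the locus corresponding to the image of $D$. By (4) and the Lemma, the proper map $\mathcal D\to\mathcal Z$ is surjective, sends generic points to generic points, and has connected fibres over worst points.

So each component of $\mathcal D$ maps onto a component of $\mathcal Z$, and every component of $\mathcal Z$ arises in this way. Two components of $\mathcal D$ with the same image both meet the connected fibre over a worst point of that image. They therefore lie in the same connected component of the smooth scheme $\mathcal D$, and so they are equal.

Thus the components of $\mathcal D$ correspond bijectively to those of $\mathcal Z$. Their multiplicity is the last entry of the type. This proves (a).

**Proof of (b).** Given $\Gamma$, choose a worst point $z\in\Gamma$. By (4), the fibre over $z$ is isomorphic to $F$. The origin of $W_j$ gives a point of this fibre lying on components of types $P,Q,E_j,E_{j+1}$. Their images contain $z$, and $z$ lies on only one component of $\mathcal C$ and one of $\mathcal S$. So these components are $\mathcal P,\mathcal Q,\mathcal E_j(\Gamma),\mathcal E_{j+1}(\Gamma)$. The origin of $W_j'$ gives the set containing $\mathcal Q'$.

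Conversely, let $w$ be a point of the special fibre. At most one component of each type passes through $w$, and (7) lists the possible combinations of types. If the image of $w$ lies on some $\Gamma$, these components lie in one of the stated sets for that $\Gamma$.

Otherwise, no component of type $E_j$ with $0<j<m$ passes through $w$. Since $m\ge2$, at most one of the types $E_0$ and $E_m$ occurs. If $w\in\mathcal E_0(\Sigma)$, take $\Gamma$ through a worst point of $\Sigma$. In the remaining cases any $\Gamma$ will do.

The intersection complex is therefore the join of $\{\mathcal P\}$, the two-point set $\{\mathcal Q,\mathcal Q'\}$, and a graph on the components $\mathcal E$. Each edge of this graph changes $j$ by one, so the graph has no triangles. Hence components that meet pairwise have a common point. Smoothness and dimension of the intersections follow from Theorem B.

**Proof of (c).** Choose regular parameters $x_1,\dots,x_4$ at the point, with $p=\eta\,x_1^{d_1}\cdots x_l^{d_l}$ for a unit $\eta$. If some $d_i$ is prime to $p$, we can absorb $\eta$ into $x_i$ étale locally. The resulting map to the stated hypersurface is an isomorphism on completed local rings, since both are regular of dimension 4 with residue field $k$ and parameters $x_1,\dots,x_4$. So the map is étale at the point.

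The only type with multiplicity divisible by $p$ is $E_{m-1}$, whose multiplicity is $p$. So the remaining case is $l=1$, $d_1=p$. The equation of the chart $R_j$ then has the form $p=x_1^px_2$, where $x_2$ is $-a$ times a monomial in the two other invertible coordinates. We may use $x_2$ as a coordinate in place of $a$. ∎

## 6. Comparison with Shadrach's resolution

By the local equations in [Sh, §5], Shadrach's successive centres over $\mathcal A_1$ are
$$J,\qquad I,\qquad (J+I^i)(J+I^{i-1})^{-1}\quad(1\le i\le p-2).$$
Once $I$ is invertible, $J+I^m=J$. His tower and our blow-up are therefore universal for making the same ideals invertible, and they give the same scheme.

Theorem C recovers his number of components. It corrects three details of the final theorem of [Sh, §5], as stated in the arXiv version.

1. That theorem assigns multiplicity $2p-2$ to the component over $\mathcal Z_{11}$, and $p-1$ to the components over $\mathcal S$. The labels along each chain $\mathcal E_0(\Gamma),\dots,\mathcal E_m$ should be reversed. His own local computation agrees with our labels.

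2. His graph joins every chain to every component over $\mathcal S$. The components of $\mathcal S$ are disjoint, so the chain over $\Gamma$ meets $\mathcal E_0(\Sigma)$ only when $\Gamma\subset\Sigma$.

3. The factor $x_2$ in the exceptional case of (c) cannot be omitted. If $p$ were étale locally a $p$-th power there, then so would be the unit $x_2$. This is impossible, because $dx_2\ne0$ on the smooth divisor $x_1=0$, which has characteristic $p$.
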